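\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\EE}{\mathbf E}
\newcommand{\mi}{\widetilde M}
\newcommand{\oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Codimension one Anosov flows in toroidal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
\underline{Abstract} $-$ We prove the Verjovsky conjecture for toroidal manifolds of every dimension $n\geq 4$: a codimension one Anosov flow is topologically equivalent to a suspension if and only if the fundamental group has a nilpotent subgroup of Hirsch length $n-1$. In dimension four this is sharp, by the recent counterexamples of Fenley, Mann and Potrie. We also show that, in any dimension, abelian subgroups of rank at least three are distorted. Hence there are no codimension one Anosov flows in higher dimensional graph manifolds, in cusp decomposable manifolds, or in nonpositively curved manifolds containing a flat $3$-torus. Finally we determine which geometries occur among $4$-manifolds that have a geometric decomposition and carry an Anosov flow.}

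\section{Introduction}

This article is about codimension one Anosov flows in closed manifolds of dimension at least four which contain essential tori. Two flows are \emph{topologically equivalent} if there is a homeomorphism taking the orbits of one to the orbits of the other.

Franks and Newhouse \cite{Fr,Ne} proved that codimension one Anosov diffeomorphisms are conjugate to toral automorphisms. Verjovsky \cite{Ve} raised the corresponding problem for flows: in dimension $n\geq4$, is every codimension one Anosov flow topologically equivalent to the suspension of a toral automorphism? The answer is yes if the fundamental group is solvable, by Plante \cite{Pl3} (see also \cite{Ma}). It is also yes under regularity assumptions on the invariant bundles, by Ghys \cite{Gh} and Simi\'c \cite{Si}. In general the answer is no. Fenley, Mann and Potrie \cite{FMP} have recently built counterexamples in circle bundles over hyperbolic $3$-manifolds. So one would like to know in which manifolds the conjecture is true.

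Toroidal manifolds are the first place to look. In dimension three, gluing along incompressible tori is one of the main sources of Anosov flows \cite{FW,HT,BL,BF,BBY}. In dimension four there are obvious pieces to try, namely circle bundles over cusped hyperbolic $3$-manifolds, glued along $3$-tori so that the fibers do not match. Our main result says that no construction of this kind can succeed, in any dimension $n\geq 4$ (Section \ref{sec:main}):

\medskip\noindent
{\bf Theorem A} $-$ Let $\Phi$ be a codimension one Anosov flow in a closed manifold $M$ of dimension $n\geq4$. The following are equivalent:
\begin{enumerate}
\item $\pi_1(M)$ contains $\Z^{n-1}$;
\item $\pi_1(M)$ contains a finitely generated virtually nilpotent group of Hirsch length at least $n-1$;
\item $\pi_1(M)$ splits non trivially over a virtually nilpotent subgroup;
\item $\Phi$ is topologically equivalent to the suspension of a hyperbolic automorphism of $T^{n-1}$.
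\end{enumerate}
\medskip

The subgroup is not assumed to be normal, and nothing is assumed about the regularity of the foliations. Every Anosov flow in a $4$-manifold has codimension one, so such a flow is a suspension exactly when $\pi_1(M)$ contains $\Z^3$. This cannot be improved to $\Z^2$, which is contained in the groups of the examples of \cite{FMP}.

The proof goes as follows. We first show that a nilpotent subgroup $H$ of Hirsch length at least three preserves a line in the stable leaf space, together with a measure without atoms on this line. The flow expands unstable arcs and $H$ preserves the measure. Because of this, an orbit lying over the support of the measure can only spend a bounded time near a given $H$-orbit. When the Hirsch length is $n-1$, a degree argument shows that all the orbits of a stable leaf in the support do pass near the $H$-orbit. If the measure had full support, unstable holonomy would now be defined on the whole leaf. But the action on the line could a priori be of Denjoy type, and holonomy could fail at the gaps. We show that the set where it fails splits into compact pieces, and that such pieces cannot exist.

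The first half of this argument also applies to subgroups of any codimension (Section \ref{sec:flow}). Recall that a finitely generated subgroup is \emph{distorted} if its inclusion is not a quasi-isometric embedding.

\medskip\noindent
{\bf Theorem B} $-$ Let $\Phi$ and $M$ be as in Theorem A. Every finitely generated virtually nilpotent subgroup of $\pi_1(M)$ of Hirsch length at least three is virtually abelian and distorted. Every undistorted subgroup isomorphic to $\Z^2$ contains an element represented by a closed orbit.
\medskip

These two theorems rule out large classes of aspherical manifolds (Section \ref{sec:appl}).

\medskip\noindent
{\bf Theorem C} $-$ The following closed manifolds of dimension at least four have no codimension one Anosov flow:
\begin{enumerate}
\item the graph manifolds of \cite{FLS} and the cusp decomposable manifolds of \cite{NP};
\item nonpositively curved manifolds whose fundamental group contains $\Z^3$, for instance locally symmetric spaces of non compact type and rank at least three.
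\end{enumerate}
\medskip

In dimension four we obtain the answer for Thurston geometries. The analogous problem for Anosov diffeomorphisms was studied by Neofytidis \cite{Neo}. A \emph{geometric decomposition} is a finite, possibly empty, family of disjoint two sided hypersurfaces whose complementary pieces have complete geometric structures of finite volume.

\medskip\noindent
{\bf Theorem D} $-$ Let $M$ be a closed $4$-manifold which has a geometric decomposition and carries an Anosov flow. Then $M$ is geometric, with geometry $\mathrm{Sol}^4_0$, $\mathrm{Sol}^4_{m,n}$ ($m\neq n$) or $\HH^3\times\EE^1$. All three possibilities occur.
\medskip

The closest earlier results are three dimensional. Barbot \cite{Ba1} for Anosov flows, and Fenley \cite{Fe} for pseudo-Anosov flows, proved that a flow is a suspension if some $\Z^2$ acts freely on its orbit space. We use the axes for actions on non Hausdorff leaf spaces from \cite{Ba2,Fe,RS}. The tree in Lemma \ref{tree} is a version, in the leaf space, of the tree of lozenges of Barbot and Fenley \cite[Section 2]{BF}. The use of invariant measures to study such flows is due to Plante \cite{Pl2,Pl3}.

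We do not classify codimension one Anosov flows, and for $n\geq5$ we do not know whether $\Z^{n-1}$ can be replaced by $\Z^3$ in Theorem A. This is discussed in the last section.

\section{Background}

\noindent{\bf Conventions}

\smallskip
From now on $M$ is closed and connected, of dimension $n\geq4$, and $\Phi$ is an Anosov flow in $M$ with splitting $E^s\oplus\R X\oplus E^u$. By structural stability we may take $\Phi$ smooth. Reversing time if necessary, $E^u$ has dimension one and $E^s$ has dimension $p=n-2\geq2$. We fix a Riemannian metric in which $X$ has length one. The lifted flow in the universal cover $\mi$ is also denoted by $\Phi$, and $G=\pi_1(M)$.

In Sections \ref{sec:hol} to \ref{sec:main} we assume that $E^u$ is oriented. This holds in a cover of degree at most two, and we return to the original manifold in the proofs of Theorems A and B.

\medskip\noindent{\bf Orbit space and leaf space}

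\smallskip
The following facts are classical \cite{Ve,Pl1,Pa}; see also \cite{Ba1,Ma,BM}.

\begin{enumerate}
\item[(F1)] The flow is transitive, and every weak stable leaf is dense in $M$. The manifold $\mi$ is homeomorphic to $\R^n$. In particular $G$ is torsion free.
\item[(F2)] The orbit space $\oo=\mi/\Phi$ is homeomorphic to $\R^{n-1}$. The weak foliations induce a stable foliation of $\oo$ by closed copies of $\R^p$, and a transverse unstable foliation by closed copies of $\R$. A stable leaf and an unstable leaf meet in at most one point.
\item[(F3)] The space $\LL$ of stable leaves is a connected, simply connected, possibly non Hausdorff $1$-manifold. Each of its points separates it into two components.
\item[(F4)] The stabilizer in $G$ of a stable or unstable leaf is cyclic. A non trivial element preserving such a leaf has exactly one fixed point in it, and this point corresponds to a closed orbit of $\Phi$.
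\end{enumerate}

Let $\Theta:\mi\to\oo$ and $\pi:\mi\to\LL$ be the projections. For $s\in\LL$ we write
\[
W_s=\pi^{-1}(s)\subset\mi,\qquad F_s=\Theta(W_s)\subset\oo .
\]
The orientation of $E^u$ gives a $G$-invariant orientation of $\LL$. A \emph{line} in $\LL$ is an open subset homeomorphic to $\R$. If $s,t$ belong to a line, every interior point of the segment $[s,t]$ separates $s$ from $t$. So any line containing $s$ and $t$ contains $[s,t]$.

For $y\in\oo$, let $J(y)\subset\LL$ be the set of stable leaves met by the unstable leaf of $y$. It is a line, and the condition $s\in J(y)$ is open in $(y,s)\in\oo\times\LL$. By (F4), the fixed points in $\LL$ of a non trivial element of $G$ are isolated.

For $x\in\mi$, let $u_r(x)$ be the closed arc of radius $r$ centered at $x$ in its strong unstable leaf. Then $\pi(u_r(x))$ is a segment of $J(\Theta(x))$.

\medskip\noindent{\bf Geometry of the weak stable leaves}

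\smallskip
\emph{Leaf distance} refers to the path metric of a leaf $W=W_s$. The set of points at leaf distance at most $R$ from a compact subset of $\mi$ is compact.

Each $W$ has a height function $b:W\to\R$ whose level sets are the strong stable leaves, with $b(\Phi^t x)=b(x)+t$. It is Lipschitz for the leaf distance, with a constant independent of $W$. The contraction of $E^s$ gives constants $C,\lambda>0$ such that:

\begin{enumerate}
\item[(F5)] If a path of length $l$ in $W$ lies in $\{b\leq T_0\}$ and $T\geq T_0$, then its projection along orbits to $\{b=T\}$ has length at most $Ce^{-\lambda(T-T_0)}\,l$.
\end{enumerate}

So a ball of radius $R$ in $W$ can be pushed along orbits, for a time bounded in terms of $R$, into a small strong stable disc. Hence the leaves are \emph{uniformly contractible}: a ball of radius $R$ is null homotopic in the concentric ball of some radius $R'$ depending only on $R$.

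\medskip\noindent{\bf Group actions in dimension one}

\smallskip
The next two facts are in \cite{Ba2,Fe,RS}, and are reviewed in \cite[Section 2]{BF}.

\begin{enumerate}
\item[(G1)] Let $s,t\in\LL$. The set formed by $s$, $t$ and the points separating them is a finite ordered union of disjoint compact segments $[s_i,t_i]$, $1\leq i\leq m$, possibly reduced to points. Here $s_1=s$, $t_m=t$, and $t_i$ is not separated from $s_{i+1}$. Two distinct points which are not separated have a common punctured one sided neighborhood.
\item[(G2)] Let $z$ be a homeomorphism of $\LL$ without fixed points. Its \emph{axis}, the set of $s$ such that $z(s)$ separates $s$ from $z^2(s)$, is non empty. It is either a line, or an ordered union of disjoint compact segments $[s_i,t_i]$, $i\in\Z$, with $t_i$ not separated from $s_{i+1}$.
\end{enumerate}

We also need the following theorems.

\begin{enumerate}
\item[(G3)] (Serre \cite[I.6.5]{Se}) A finitely generated nilpotent group acting without inversions on a simplicial tree either fixes a vertex, or preserves a bi-infinite path on which it acts by translations.
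\item[(G4)] (Plante \cite{Pl2}) An orientation preserving action of a finitely generated nilpotent group on $\R$ preserves a non zero Borel measure which is finite on compact sets.
\item[(G5)] (Solodov, see \cite{Ba1}) A group of orientation preserving homeomorphisms of $\R$ whose non trivial elements have at most one fixed point is metabelian.
\item[(G6)] (Plante \cite{Pl3}, see also \cite{Ma}) A codimension one Anosov flow in a closed manifold with solvable fundamental group is topologically equivalent to the suspension of a hyperbolic toral automorphism.
\end{enumerate}

\section{Unstable holonomy and product flows}\label{sec:hol}

Let $[s,t]$ be a segment in $\LL$. For $r\in[s,t]$ put
\[
U_r=\{y\in F_s\ :\ r\in J(y)\}.
\]
These sets are open in $F_s$, and they decrease as $r$ moves from $s$ to $t$. Sliding along unstable leaves gives a homeomorphism $\eta_r$ from $U_r$ onto an open subset of $F_r$. The first lemma says that $F_s-U_t$ has no isolated compact pieces. Trapping arguments of this type go back to \cite{Fr,Ne,Ve}.

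\begin{lemma}\label{trap}
Let $D\subset F_s$ be open, with compact closure. If $\partial D\subset U_t$, then $D\subset U_t$.
\end{lemma}

\begin{proof}
The set of $r$ with $\overline D\subset U_r$ is an initial subsegment of $[s,t]$. It is open in $[s,t]$ because $\overline D$ is compact. Suppose that it contains $[s,r_0)$, where $r_0\neq s$. We have to show that it contains $r_0$.

Choose a closed ball $B$ in $F_{r_0}\cong\R^p$ containing $\eta_{r_0}(\partial D)$. For $r\in[s,r_0)$ close to $r_0$, all the unstable leaves through $B$ meet $F_r$. They do so in a homeomorphic copy $B'$ of $B$, which contains $\eta_r(\partial D)$. As $p\geq 2$, the set $F_r-B'$ is connected, and it is unbounded. The set $\eta_r(D)$ is open and bounded, and its frontier lies in $\eta_r(\partial D)\subset B'$. Therefore $\eta_r(D)$ does not meet $F_r-B'$. So $\eta_r(\overline D)\subset B'$, that is, $\overline D\subset U_{r_0}$.
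\end{proof}

\begin{define}
A point $z\in\mi$ is \emph{$R$-obstructed} if there is $y\in F_{\pi(z)}$ such that $J(y)$ does not contain the interior of the segment $\pi(u_R(z))$.
\end{define}

\begin{proposition}\label{product}
Suppose that for every $R$ some weak stable leaf of $\mi$ contains a ball of radius $R$ with no $R$-obstructed point. Then every unstable leaf of $\oo$ meets every stable leaf, and $G$ is metabelian.
\end{proposition}

\begin{proof}
The set of $R$-obstructed points is $G$-invariant and grows with $R$. It is also open. To see this, let $z$ and $y$ be as in the definition, and let $t\notin J(y)$ be an interior point of $\pi(u_R(z))$. If $z'$ is close to $z$, then $t$ is interior to $\pi(u_R(z'))$ and $\pi(z')\in J(y)$. The unstable leaf of $y$ then meets $F_{\pi(z')}$ in a point $y'$, and $J(y')=J(y)$ misses $t$.

Let $z_j$ be the center of a ball given by the hypothesis for $R=j$. After translating by $G$ and passing to a subsequence, $z_j$ converges to a point $z$. Every point of the weak stable leaf $W$ of $z$ is a limit of points of these balls. So no point of $W$ is $R$-obstructed, for any $R$. By (F1) the translates of $W$ are dense in $\mi$. Hence there are no obstructed points at all.

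This means that $J(y)$ depends only on the stable leaf of $y$. As a function of the stable leaf it is constant on each line $J(y)$, so it is locally constant, and therefore constant. It follows that $J(y)=\LL$ for every $y$. In particular $\LL$ is a line.

Suppose that a non trivial $g\in G$ preserves two stable leaves. The unstable leaf of its fixed point in the first one meets the second one, in another fixed point of $g$. This contradicts (F4). So $G$ acts faithfully on $\LL$ and (G5) applies.
\end{proof}

\section{Nilpotent subgroups and invariant lines}

If $z\in G$ acts freely on $\LL$, its centralizer preserves its axis. When $z$ has fixed points, the following tree replaces the axis.

\begin{lemma}\label{tree}
Let $z$ be a non trivial element of $G$ whose fixed set $\mathrm{Fix}(z)$ in $\LL$ is non empty. Then the centralizer of $z$ acts without inversions on a simplicial tree whose edges are the points of $\mathrm{Fix}(z)$ and whose vertices are lines in $\LL$.
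\end{lemma}

\begin{proof}
Let $s\in\mathrm{Fix}(z)$ and let $\alpha$ be the fixed point of $z$ in $F_s$. Denote by $I^-(s)$ and $I^+(s)$ the two components of $J(\alpha)-\{s\}$. They are $z$-invariant lines on which $z$ acts freely. Each one is therefore the union of the $z$-iterates of any neighborhood of its end at $s$.

Let $\mathcal T$ be the graph whose vertices are the lines $I^\pm(s)$, with one edge from $I^-(s)$ to $I^+(s)$ for each $s\in\mathrm{Fix}(z)$. The centralizer of $z$ acts on $\mathcal T$, and it preserves the orientations of the edges.

We check that $\mathcal T$ is connected. Let $s,t\in\mathrm{Fix}(z)$, and consider the segments $[s_i,t_i]$ of (G1). The element $z$ preserves their union and its order. So it preserves each segment and fixes its endpoints. Its fixed points in a segment form a closed set of isolated points, hence a finite set. If $r<r'$ are consecutive ones, then $I^+(r)=(r,r')=I^-(r')$, and the edges $r$ and $r'$ share a vertex. The edges $t_i$ and $s_{i+1}$ also share a vertex, since these points have a common punctured one sided neighborhood. This connects $s$ to $t$.

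Finally, fix an edge $s$. Each vertex is a connected subset of $\LL-\{s\}$. For any other edge $r$, the set $I^-(r)\cup\{r\}\cup I^+(r)$ is connected and misses $s$. But $I^-(s)$ and $I^+(s)$ lie in different components of $\LL-\{s\}$. So removing any edge disconnects $\mathcal T$, and $\mathcal T$ is a tree.
\end{proof}

\begin{proposition}\label{measure}
Let $H\subset G$ be a finitely generated nilpotent group of Hirsch length $k$. Assume that $k\geq3$, or that $k=2$ and $H$ acts freely on $\LL$. Then there are an $H$-invariant line $A\subset\LL$, an $H$-invariant locally finite measure $\mu$ on $A$ without atoms, an injective homomorphism $\tau:H\to\R$, and a continuous, non decreasing, proper map $\nu:A\to\R$, such that
\[
\nu(t)-\nu(s)=\mu([s,t])\ \text{ for } s\leq t,\qquad \nu(hs)=\nu(s)+\tau(h).
\]
In particular $H\cong\Z^k$.
\end{proposition}

\begin{proof}
By (F4) and the hypothesis, no subgroup of $H$ of Hirsch length at least $k-1$ fixes a point of $\LL$. Let $z$ be a non trivial central element of $H$. We first find the line.

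\smallskip\noindent
{\bf Case 1} $-$ $z$ acts freely on $\LL$.

Then $H$ preserves the axis of $z$. Suppose that the axis is a union of segments indexed by $\Z$. The group $H$ permutes them, preserving or reversing their order. So a subgroup of Hirsch length at least $k-1$ preserves each segment and fixes its endpoints, which is impossible. By (G2) the axis is a line $A$.

\smallskip\noindent
{\bf Case 2} $-$ $z$ has a fixed point in $\LL$.

Then $H$ acts on the tree of Lemma \ref{tree}. If it acted by translations on a bi-infinite path, a subgroup of Hirsch length at least $k-1$ would fix an edge, that is, a point of $\LL$. By (G3), $H$ fixes a vertex. This vertex is a line $A$.

\smallskip
In both cases (G4) provides an invariant measure $\mu$ on $A$. Let $\tau(h)$ be $\mu([s,hs))$ if $s\leq hs$, and $-\mu([hs,s))$ otherwise. By invariance of $\mu$, this number does not depend on $s$, and $\tau$ is a homomorphism.

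The kernel of $\tau$ fixes the support of $\mu$ pointwise. Indeed, if $\tau(h)=0$ and $s<hs$, then $[h^{-1}s,hs)$ is a neighborhood of $s$ of measure zero. So the kernel has Hirsch length at most $k-2$. Hence $\tau(H)$ has rank at least two and is dense in $\R$. An atom of mass $m$ would force $|\tau(h)|\geq m$ whenever $\tau(h)\neq0$. Thus $\mu$ has no atoms, and its support has no isolated points. Since non trivial elements of $G$ have isolated fixed points, $\tau$ is injective.

Let $\nu$ be a distribution function of $\mu$. It is continuous and satisfies the two formulas. It is onto because $\tau\neq0$, and being monotone it is proper.
\end{proof}

\section{Abelian subgroups and the flow}\label{sec:flow}

In this section $H,A,\mu,\tau,\nu$ are as in Proposition \ref{measure}, and $S\subset A$ is the support of $\mu$. We view $H$ as a lattice in the Euclidean space $H\otimes\R\cong\R^k$, and we write its group law additively.

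\begin{define}
A subset $Q$ of $\mi$ is \emph{admissible} if it is compact and $\pi(Q)\subset S$.
\end{define}

Finite unions of admissible sets are admissible. So are their closed neighborhoods of finite radius for the leaf distance. We write $HQ$ for the union of the translates $hQ$, $h\in H$.

Let $Q$ be admissible. The set $\pi^{-1}(A)$ is open, so there is $\varepsilon=\varepsilon(Q)>0$ with $\pi(u_\varepsilon(x))\subset A$ for all $x\in Q$. The function
\[
m(x,r)=\mu\big(\pi(u_r(x))\big),\qquad x\in HQ,\quad 0\leq r\leq\varepsilon,
\]
is $H$-invariant. It is continuous on $Q\times[0,\varepsilon]$ because $\nu$ is continuous. It vanishes for $r=0$, and it is positive for $r>0$ because $\pi(x)\in S$. By compactness,
\begin{equation}\label{eq:m}
\inf_{x\in HQ}m(x,\varepsilon)>0,\qquad \lim_{r\to0}\ \sup_{x\in HQ}m(x,r)=0 .
\end{equation}
The rest of the article depends on the following consequence.

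\begin{lemma}\label{time}
Let $Q$ be admissible. There is $t_0$ such that, if $x$ and $\Phi^t(x)$ both belong to $HQ$, then $|t|\leq t_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:m} there is $r\in(0,\varepsilon]$ with $m(x,r)<m(x',\varepsilon)$ for all $x,x'\in HQ$. Choose $t_0$ so that
\[
\Phi^{-t}\big(u_\varepsilon(\Phi^tx)\big)\subset u_r(x)\qquad\text{for all } x\in\mi,\ t>t_0 .
\]
The flow preserves each weak stable leaf. So if $x$ and $\Phi^tx$ are in $HQ$ and $t>t_0$, then $m(\Phi^tx,\varepsilon)\leq m(x,r)$, a contradiction. For negative $t$, exchange the two points.
\end{proof}

\begin{corollary}\label{finite}
Let $Q$ be admissible.
\begin{enumerate}
\item There is a finite symmetric set $E\subset H$ such that $\Theta(hQ)\cap\Theta(h'Q)\neq\emptyset$ implies $h-h'\in E$.
\item If $\sigma\in S$, each compact subset of $F_\sigma$ meets $\Theta(hQ)$ for only finitely many $h\in H$.
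\end{enumerate}
\end{corollary}

\begin{proof}
If the two projections meet, then by Lemma \ref{time} the set $(h-h')Q$ meets the compact set $\Phi^{[-t_0,t_0]}(Q)$. The action on $\mi$ is proper, which gives (1). A compact subset of $F_\sigma$ is of the form $\Theta(Q_1)$ with $Q_1\subset W_\sigma$ compact. Item (2) follows from item (1) applied to $Q\cup Q_1$.
\end{proof}

Extend $\tau$ linearly to $\R^k$, and let $V$ be its kernel, of dimension $k-1$. We now place a copy of $V$ in a single stable leaf.

\begin{lemma}\label{map}
Let $\sigma\in S$. There are a continuous map $f:V\to W_\sigma$, an admissible set $Q$ and a constant $c$ such that:
\begin{enumerate}
\item for each $v\in V$ there is $h\in H$ with $|h-v|\leq c$ and $f(v)\in hQ$;
\item if $|v-v'|\leq1$, the leaf distance from $f(v)$ to $f(v')$ is at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a periodic triangulation of $V$. For each vertex $v$, let $h_v$ be a point of $H$ closest to $v$. The numbers $\tau(h_v)=\tau(h_v-v)$ are bounded. As $\nu$ is proper, the leaves $h_v^{-1}\sigma$ stay in a compact segment $A_0$ of $A$. Let $P$ be a finite union of compact strong unstable arcs with $\pi(P)=A_0$. Choose $f(v)$ in $h_vP\cap W_\sigma$.

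\smallskip\noindent
{\bf Claim} $-$ For each $e\in H$, the leaf distance is bounded on the set of pairs $(x,x')\in P\times eP$ with $\pi(x)=\pi(x')$.

This set of pairs is compact, because $A$ is Hausdorff. So it is enough to bound the distance near a given pair $(x_0,x_0')$. Join $x_0$ to $x_0'$ by a path in their leaf. For $(x,x')$ close to $(x_0,x_0')$, this path can be pushed to a path of bounded length in the leaf of $x$. The new path starts at $x$ and ends in a small foliation box around $x_0'$. By (F2) a leaf meets such a box in at most one plaque. So the path ends in the plaque of $x'$, and the claim follows.

\smallskip
For adjacent vertices $v,v'$, the difference $h_{v'}-h_v$ takes finitely many values. By the claim, the leaf distance from $f(v)$ to $f(v')$ is bounded. Using uniform contractibility, extend $f$ over the successive skeleta so that the images of the simplices have bounded diameter in $W_\sigma$. This gives (2). Item (1) holds if $Q$ is a large enough closed neighborhood of $P\cap\pi^{-1}(S)$ for the leaf distance.
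\end{proof}

\begin{proposition}\label{dist}
The subgroup $H$ is distorted in $G$.
\end{proposition}

\begin{proof}
Let $f,Q,c$ be given by Lemma \ref{map}, and let $e$ be a unit vector of $V$. For $i\in\Z$, put $x_i=f(ie)$ and $b_i=b(x_i)$, where $b$ is the height function of $W_\sigma$. Join $x_i$ to $x_{i+1}$ by a path of length at most $c$ in $W_\sigma$. There is a constant $c'$ bounding the oscillation of $b$ along each of these paths.

\smallskip\noindent
{\bf Claim} $-$ For each $\delta>0$ there is $N_0$ such that $|b_i-b_j|<\delta|i-j|$ whenever $|i-j|\geq N_0$.

Suppose that $j-i=N>0$ and $b_i-b_j\geq\delta N$. The case of the opposite sign follows by replacing $e$ with $-e$. As in Pliss's lemma, choose $l\in[i,j]$ maximizing $b_l+\delta l/2$. Then
\[
b_q\leq b_l-\delta(q-l)/2\quad\text{for } l\leq q\leq j,\qquad b_l-b_j\geq\delta N/2 .
\]
Project the path from $x_l$ to $x_j$ along orbits to the level $b_l+c'$. By (F5), the projection has length at most
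\[
R=Cc\sum_{q\geq0}e^{-\lambda\delta q/2}.
\]
So the point $\Phi^t(x_j)$, with $t=b_l+c'-b_j\geq\delta N/2$, is at leaf distance at most $R+c'$ from $x_l$. Let $Q'$ be the closed $(R+c')$-neighborhood of $Q$ for the leaf distance. It depends only on $\delta$, and both $x_j$ and $\Phi^t(x_j)$ lie in $HQ'$. Lemma \ref{time} bounds $t$, and hence $N$. This proves the claim.

\smallskip
Fix $\delta>0$. By the claim, for large $N$ we have $|b_i-b_0|\leq\delta N$ for all $0\leq i\leq N$. Project the path from $x_0$ to $x_N$ to the level $b_0+2\delta N+c'$. The projection has length at most $CcNe^{-\lambda\delta N}$, which tends to zero. Adding the two orbit segments at its ends, we get $d(x_0,x_N)\leq6\delta N$ for large $N$. As $\delta$ is arbitrary, $d(x_0,x_N)=o(N)$.

Now $x_N\in h_NQ$ for some $h_N\in H$ with $|h_N-Ne|\leq c$. The word length of $h_N$ in $H$ is comparable to $N$, while its word length in $G$ is $o(N)$.
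\end{proof}

\begin{proof}[Proof of Theorem B]
Being virtually abelian and being distorted are not affected by passing to subgroups of finite index, either in the subgroup or in $G$. So we may assume that $E^u$ is oriented and that the subgroup is nilpotent. The first statement then follows from Propositions \ref{measure} and \ref{dist}. By the same propositions, an undistorted $\Z^2$ does not act freely on $\LL$. By (F4) it contains an element represented by a closed orbit.
\end{proof}

\section{Subgroups of codimension one}\label{sec:main}

\begin{theorem}\label{main}
If $G$ has a finitely generated nilpotent subgroup $H$ of Hirsch length $n-1$, then $G$ is metabelian.
\end{theorem}

\begin{proof}
Since $n-1\geq3$, Proposition \ref{measure} applies, and we keep the notation of Section \ref{sec:flow}. Now $V$ has dimension $p$, the same as the stable leaves of $\oo$. Fix $\sigma\in S$. Let $f$ and $Q$ be given by Lemma \ref{map}, let $\varepsilon=\varepsilon(Q)$, and let $E$ be given by Corollary \ref{finite}.

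\medskip\noindent
{\bf Step 1} $-$ Every orbit in $W_\sigma$ meets $HQ$.

It is enough to show that $g=\Theta\circ f:V\to F_\sigma$ is onto. By Lemma \ref{map} and the two items of Corollary \ref{finite}, there is $R_0$ such that $g(v)\neq g(v')$ whenever $|v-v'|\geq R_0$, and $g$ is proper. We conclude with an argument of Borsuk \cite{Bo}.

Identify $F_\sigma$ with $\R^p$, and let $\Sigma_R\subset V$ be the sphere of radius $R\geq R_0$ about the origin. The maps
\[
v\ \longmapsto\ g(v)-g(-\theta v),\qquad 0\leq\theta\leq1,
\]
send $\Sigma_R$ to $\R^p-\{0\}$. For $\theta=1$ the map is odd, so it has odd degree. Taking $\theta=0$, we see that $g|_{\Sigma_R}$ has non zero degree around $g(0)$. Let $y$ be any point of $F_\sigma$. As $g$ is proper, for large $R$ the set $g(\Sigma_R)$ misses the straight segment from $g(0)$ to $y$. Then $g|_{\Sigma_R}$ has non zero degree around $y$, and $y$ is in the image of $g$.

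\medskip\noindent
{\bf Step 2} $-$ There are $\sigma^-<\sigma<\sigma^+$ in $A$, with $[\sigma^-,\sigma]$ and $[\sigma,\sigma^+]$ of positive measure, such that $J(y)\supset[\sigma^-,\sigma^+]$ for every $y\in F_\sigma$.

We construct $\sigma^+$; the other side is symmetric. A \emph{gap} is a component of $A-S$. The function $\nu$ is constant on each gap. For $x\in Q$, let $I(x)\subset A$ be the projection of the positive half of $u_\varepsilon(x)$.

The function $x\mapsto\mu(I(x))$ is continuous on $Q$. If it vanishes at $x$, the interior of $I(x)$ lies in a gap, and $I(x')$ meets this gap for all $x'$ near $x$. By compactness there are $a_0>0$ and finitely many gaps $\Gamma_1,\dots,\Gamma_l$, possibly none, such that
\begin{equation}\label{eq:gap}
x\in Q,\ \ \mu(I(x))\leq a_0\quad\Longrightarrow\quad I(x)\text{ meets some }\Gamma_i .
\end{equation}
Because $\tau$ is injective, we can choose $a\in(0,a_0]$ smaller than $|\tau(e)|$ for every non zero $e$ which is a sum of at most $l$ elements of $E$. Choose $\sigma^+>\sigma$ with $\mu([\sigma,\sigma^+])=a$. We have to prove that the set
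\[
K=\{y\in F_\sigma\ :\ \sigma^+\notin J(y)\}
\]
is empty. Put
\[
B_i=\{h\in H\ :\ \nu(\sigma)\leq\nu(\Gamma_i)+\tau(h)\leq\nu(\sigma)+a\},\qquad B=B_1\cup\dots\cup B_l .
\]

Let $y\in K$. By Step 1, $y=\Theta(hx)$ with $h\in H$ and $x\in Q$. The segment $hI(x)$ of $A$ starts at $\sigma$ and is contained in $J(y)$. So it misses $\sigma^+$, and it is contained in $[\sigma,\sigma^+]$. Therefore $\mu(I(x))\leq a$, and by \eqref{eq:gap} the segment $I(x)$ meets some $\Gamma_i$. Then $h\Gamma_i$ meets $[\sigma,\sigma^+]$, and $h\in B_i$. We conclude that $K$ is covered by the compact sets
\[
Z_h=\Theta(hQ)\cap F_\sigma,\qquad h\in B .
\]
By Corollary \ref{finite}, this family is locally finite.

Make $B$ into a graph by joining $h$ and $h'$ when $h-h'\in E$. Each component has at most $l$ vertices. Otherwise there would be a connected subgraph with exactly $l+1$ vertices, two of them in the same $B_i$. Their difference $e$ would be a non zero sum of at most $l$ elements of $E$ with $|\tau(e)|\leq a$, contrary to the choice of $a$.

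Fix a component of this graph. Let $Z$ be the union of the sets $Z_h$ over this component, and let $Z'$ be the union over the rest of $B$. Then $Z$ is compact and $Z'$ is closed, and they are disjoint by the definition of $E$. Let $D$ be an open neighborhood of $Z$ in $F_\sigma$ whose closure is compact and misses $Z'$. Then $\partial D$ misses $Z\cup Z'$, so it misses $K$. By Lemma \ref{trap}, $D$ misses $K$, and so does $Z$. This holds for every component, so $K$ is empty.

\medskip\noindent
{\bf Step 3} $-$ For every $R$, the leaf $W_\sigma$ contains a ball of radius $R$ with no $R$-obstructed point.

By \eqref{eq:m} there is $r\in(0,\varepsilon]$ such that, for all $x\in HQ\cap W_\sigma$, the measure of $\pi(u_r(x))$ is smaller than those of $[\sigma^-,\sigma]$ and $[\sigma,\sigma^+]$. Then $\pi(u_r(x))\subset[\sigma^-,\sigma^+]$. Let $t_0$ be given by Lemma \ref{time} for $Q$. Choose $T>t_0$ so that $u_R(\Phi^tx)\subset\Phi^t(u_r(x))$ for all $x$ and all $t\geq T$. By Step 2,
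\begin{equation}\label{eq:good}
\Phi^t(x)\text{ is not $R$-obstructed if }x\in HQ\cap W_\sigma\text{ and }t\geq T .
\end{equation}

Fix $x_0\in HQ\cap W_\sigma$. Let $\Delta$ be the closed ball of radius $R$ in $W_\sigma$ centered at $\Phi^{t_1}(x_0)$. Apply Lemma \ref{time} to the closed $(R+T)$-neighborhood of $Q$ for the leaf distance. It shows that, if $t_1\geq T$ is large enough, $\Delta$ misses $\Phi^{[-T,T]}(HQ)$. By Step 1, $\Delta$ is then the union of the two sets
\[
\Delta^+=\Delta\cap\Phi^{[T,\infty)}(HQ),\qquad \Delta^-=\Delta\cap\Phi^{(-\infty,-T]}(HQ).
\]
They are disjoint because $2T>t_0$. They are also closed. Indeed, by Corollary \ref{finite} only finitely many translates $hQ$ meet the orbits through $\Delta$, and by Lemma \ref{time} applied to $Q\cup\Delta$ they do so at bounded times. The ball $\Delta$ is connected and its center is in $\Delta^+$. Hence $\Delta=\Delta^+$, and \eqref{eq:good} completes this step.

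\medskip
The theorem now follows from Proposition \ref{product}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If (4) holds, then $G=\Z^{n-1}\rtimes\Z$. This group contains $\Z^{n-1}$ and is an HNN extension over it, so (1) and (3) hold. Clearly (1) implies (2).

Assume (2), and let $G_0$ be the subgroup of index at most two which preserves the orientation of $E^u$. Then $G_0$ contains a finitely generated nilpotent group of Hirsch length at least $n-1$, hence one of Hirsch length exactly $n-1$. By Theorem \ref{main}, applied in the corresponding cover, $G_0$ is metabelian. So $G$ is solvable, and (G6) gives (4).

Finally assume (3), and let $N$ be the edge group. The vertex groups have infinite index in $G$. They are therefore fundamental groups of non compact aspherical $n$-manifolds, and their homology with $\Z/2$ coefficients vanishes in degree $n$. By the Mayer--Vietoris sequence, the non zero group $H_n(G;\Z/2)$ injects into $H_{n-1}(N;\Z/2)$. Homology commutes with direct limits, so $H_{n-1}(N_0;\Z/2)\neq0$ for some finitely generated subgroup $N_0$ of $N$. This subgroup is torsion free and virtually nilpotent, so its cohomological dimension equals its Hirsch length. This proves (2).
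\end{proof}

\section{Manifolds without codimension one Anosov flows}\label{sec:appl}

\begin{proof}[Proof of Theorem C]
The manifolds in (1) are obtained by gluing pieces along $\pi_1$-injective tori or infranilmanifolds of dimension $n-1$. So they satisfy condition (2) of Theorem A. The fundamental groups of the pieces inject in $\pi_1(M)$ and contain non abelian free groups. Hence $\pi_1(M)$ is not solvable, and condition (4) cannot hold.

For (2), the flat torus theorem \cite[II.7]{BH} shows that free abelian subgroups of $\pi_1(M)$ are undistorted. So Theorem B excludes $\Z^3$. The fundamental group of a closed locally symmetric space of non compact type and rank $r$ contains $\Z^r$ \cite{PR}.
\end{proof}

\begin{proof}[Proof of Theorem D]
The flow has codimension one and no fixed points. So $M$ is aspherical and $\chi(M)=0$. We use the description of the four dimensional geometries and their lattices in \cite[Chapters 7--9]{Hi}.

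\smallskip\noindent
{\bf Case 1} $-$ $M$ is not geometric.

By \cite[Theorem 7.1]{Hi} there are four possibilities:
\begin{itemize}
\item[a)] $M$ is an orbifold bundle with general fiber $S^2$ over a hyperbolic $2$-orbifold;
\item[b)] all the pieces have geometry $\HH^2\times\HH^2$;
\item[c)] the pieces have geometries among $\HH^4$, $\HH^3\times\EE^1$, $\HH^2\times\EE^2$ and $\widetilde{\mathrm{SL}}\times\EE^1$;
\item[d)] the pieces have geometries among $\HH^2(\mathbf C)$ and $\mathbf F^4$.
\end{itemize}
In a) the manifold is not aspherical. In b) each piece has positive Euler characteristic, so $\chi(M)>0$. In c) the cusps are flat $3$-manifolds, and in d) they are Nil $3$-manifolds. In both cases they are $\pi_1$-injective, and the groups of the pieces contain non abelian free groups. This contradicts Theorem A, as in the previous proof.

\smallskip\noindent
{\bf Case 2} $-$ $M$ is geometric.

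The geometries $\HH^4$, $\HH^2(\mathbf C)$ and $\HH^2\times\HH^2$ force $\chi(M)>0$. Apart from these and the ones in the statement, the geometries of closed aspherical $4$-manifolds are
\[
\EE^4,\quad \mathrm{Nil}^3\times\EE^1,\quad \mathrm{Nil}^4,\quad \mathrm{Sol}^3\times\EE^1,\quad \mathrm{Sol}^4_1,\quad \HH^2\times\EE^2,\quad \widetilde{\mathrm{SL}}\times\EE^1 .
\]
For each of them, $\pi_1(M)$ contains $\Z^3$ or a lattice of the Heisenberg group, and it has a subgroup of finite index with non trivial center. The first property and Theorem A give $\pi_1(M)=\Z^3\rtimes\Z$ with hyperbolic monodromy. But every subgroup of finite index in such a group has trivial center. So these geometries are excluded.

\smallskip
The geometries $\mathrm{Sol}^4_0$ and $\mathrm{Sol}^4_{m,n}$, $m\neq n$, are realized by suspensions of hyperbolic automorphisms of $T^3$. The geometry $\HH^3\times\EE^1$ is realized in \cite{FMP}, where Anosov flows are constructed in $N\times S^1$ for every hyperbolic $3$-manifold $N$ with a transversely orientable Anosov flow.
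\end{proof}

\section{Questions and comments}

\noindent
1) Abelian subgroups of intermediate rank.

Let $n\geq5$ and suppose that $\pi_1(M)$ contains $\Z^3$. Must the flow be a suspension? All of Section \ref{sec:flow} applies, so a counterexample would contain a distorted $\Z^3$. What is missing is Step 1 of Theorem \ref{main}: when $\dim V<p$, the degree argument no longer shows that all the orbits of the stable leaf are reached.

\medskip\noindent
2) Solvable subgroups.

Can ``nilpotent'' be replaced by ``polycyclic'' in Theorem A? The first case is a lattice of $\mathrm{Sol}^3$ in the fundamental group of a $4$-manifold. Such a group can dilate a measure on a line instead of preserving it, and then the proof of Lemma \ref{time} breaks down.

\medskip\noindent
3) Rank two in dimension four.

The examples of \cite{FMP} contain many copies of $\Z^2$, all of which meet the center of a subgroup of finite index. Suppose that a $4$-manifold has an Anosov flow which is not a suspension. Does every $\Z^2$ in its fundamental group have this property?

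\end{document}
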